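\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
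\newcommand{\er}{\hfill$\Diamond$}

\title{Stability of exceptional bundles on Hirzebruch surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coskun and Huizenga conjectured that every exceptional vector bundle on a Hirzebruch surface $\F_e$ is slope-stable for some polarization. We show that this is true for $e\ne3$ and false for $e=3$. The counterexamples form an infinite family that starts in rank $824$, and they also give unstable exceptional bundles on the Fano orbifold $\PP(1,1,3)$. Both halves of the proof use interlocking, recursively defined sequences of exceptional classes, analogous to the staircases of Magill--McDuff--Weiler. The stability question reduces to the existence of a lattice point in a certain triangle, and such points can be transported by mutation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

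\subsection{Overview and main theorem}

A vector bundle $V$ on a smooth complex projective surface is {\bf exceptional} if $\RHom(V,V)=\C$. For a real ample class $A$, the slope of a sheaf of positive rank is
$$
\mu_A(V):=A\cdot\nu(V),\qquad \nu(V):=c_1(V)/\rk V.
$$
We call a torsion-free sheaf {\bf $A$-stable} if all its subsheaves of smaller positive rank have smaller slope.

Dr\'ezet--Le Potier \cite{DLP} proved that exceptional bundles on $\PP^2$ are stable, and used them to find the Chern characters of all stable sheaves. Gorodentsev \cite{Go} proved stability with respect to $-K$ on del Pezzo surfaces. Kuleshov \cite{Ku} treated weak del Pezzo surfaces, using a small perturbation of $-K$. These arguments need $-K$ to be nef.

Let $\F_e$ be the Hirzebruch surface with fiber $F$ and section $E$ of square $-e$. Its nef cone is spanned by $F$ and $H:=E+eF$, and $-K$ is nef only when $e\le2$. Coskun--Huizenga \cite{CH} gave an algorithm that decides the existence of stable sheaves on $\F_e$ for any polarization. In particular, it finds the stable exceptional bundles. They conjectured that there are no others, that is, that {\it every exceptional bundle on $\F_e$ is stable for some polarization}. This holds for $e\le 2$ by the results just quoted, and to our knowledge it was open for every $e\ge3$. The following theorem decides all the remaining cases.

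\begin{thm}\label{thm:main}
\begin{itemize}
\item[(i)] If $e\ge4$, every exceptional bundle of rank $r$ on $\F_e$ is $(H+\eps F)$-stable for all $0<\eps<1/r^2$.
\item[(ii)] On $\F_3$ there are exceptional bundles of arbitrarily large rank that are not slope-semistable for any polarization. One of them has rank $824$ and first Chern class $601E+229F$.
\end{itemize}
\end{thm}

The proof is completed in \S\ref{ss:proof}. We do not claim that $824$ is the smallest possible rank, and we do not classify the unstable exceptional bundles on $\F_3$.

\subsection{Further results}

The surface $\F_e$ is a specialization of the del Pezzo surface $Y=\F_0$ or $\F_1$ of the same parity. We identify the cohomology of the two surfaces by this deformation, which preserves $F$ and $K$. Exceptional bundles on $Y$ are all obtained by mutation \cite{KO}, and their intervals of stability are computed in \cite{CH}. Hence the next result lists all exceptional Chern characters on $\F_e$ when $e\ge4$.

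\begin{cor}\label{cor:list}
Let $e\ge4$. A Chern character belongs to an exceptional bundle on $\F_e$ if and only if it belongs to an exceptional bundle on $Y$ that is $(H+\eps F)$-stable for all small $\eps>0$.
\end{cor}

The counterexamples show that the theorems of Dr\'ezet--Le Potier and Gorodentsev fail for Fano orbifolds, even in Picard rank one.

\begin{cor}\label{cor:orb}
The weighted projective stack $\PP(1,1,3)$ carries exceptional vector bundles that are not slope-semistable.
\end{cor}

\subsection{Method of proof}

Our use of mutation has a parallel in the work of Magill--McDuff--Weiler \cite{MMW} on symplectic embeddings into Hirzebruch surfaces; see also \cite{Ma}. In that paper two compatible exceptional classes generate a staircase by a recursion $x_{k+1}=sx_k-x_{k-1}$. Neighboring staircases interlock under mutation, so that a statement about very large classes can be traced back to small seeds. Moreover, each class blocks a region in which no other class can lie. We borrow the term staircase for the analogous sequences of exceptional bundles. No theorem of \cite{MMW} is needed.

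An unstable exceptional bundle gives a pair $(Q,W)$ of stable ones with $\Hom(Q,W)=0$. We show in \S\ref{sec:pairs} that a certain triangle attached to this pair then contains no lattice point. In \S\ref{sec:big} we assume $e\ge4$. The region blocked by line bundles confines the slopes of $Q$ and $W$. We then find a lattice point between two steps of the staircase complementary to $(Q,W)$, and mutate it into the triangle. In \S\ref{sec:three} we run the same mutation backwards on $\F_3$, for two staircases with recursion parameters $3$ and $7$. This reduces the vanishing of $\Hom(Q,W)$ to a check on the first steps.

Several ingredients are due to others. The analysis of Harder--Narasimhan factors in \S\ref{ss:HN} follows \cite{DLP,Mu,CH}. The deformation to $Y$ and the inequalities behind Lemma~\ref{lem:block} are used in \cite{CH}. Restriction to an anticanonical curve is a standard tool \cite{KO,Ku}, and sections of bundles on a cycle of lines are described in \cite{DGK}. The new steps are the transport of lattice points in \S\ref{sec:big} and the examples in \S\ref{sec:three}.

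\section{Description of the pairs}\label{sec:pairs}

\subsection{Exceptional pairs and staircases}\label{ss:prelim}

We give a real divisor class $v$ the coordinates $(\al,z):=\bigl(F\cdot v,\ (E+\frac e2F)\cdot v\bigr)$. Then $v\cdot v'=\al z'+\al'z$, and
$$
F=(0,1),\qquad E=(1,-\tfrac e2),\qquad H=(1,\tfrac e2),\qquad -K=(2,2).
$$
If $V,V'$ have ranks $r,r'\neq0$ and discriminants $\Delta,\Delta'$, then Riemann--Roch says
\begin{equation}\label{eq:RR}
\chi(V,V')=rr'\bigl((1+\al)(1+z)-\Delta-\Delta'\bigr),\qquad (\al,z)=\nu(V')-\nu(V).
\end{equation}
An exceptional bundle has $\Delta=\frac12(1-r^{-2})$. This implies $c_1^2\equiv-1\pmod r$, so no sheaf of smaller rank has the same $\nu$.

Two exceptional objects form an {\bf exceptional pair} $(V,V')$ if $\RHom(V',V)=0$. Put $\ga(V,V'):=r\,c_1(V')-r'c_1(V)$. For such a pair, \eqref{eq:RR} gives
\begin{equation}\label{eq:pair}
\chi(V,V')=-K\cdot\ga(V,V'),\qquad \ga(V,V')^2=rr'\chi(V,V')-r^2-r'^2 .
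\end{equation}

Let $(Z_0,Z_1)$ be an exceptional pair with $\chi(Z_0,Z_1)=s$. Mutation produces exceptional objects $Z_i$, $i\in\mathbb Z$, whose classes satisfy
$$
[Z_{i+1}]=s[Z_i]-[Z_{i-1}].
$$
We call this sequence the {\bf staircase} with {\bf seeds} $Z_0,Z_1$. Each $(Z_i,Z_{i+1})$ is an exceptional pair that generates the same category and has the same $s$ and $\ga$. By \eqref{eq:pair}, the ranks satisfy
\begin{equation}\label{eq:ranks}
\rk Z_{i+1}\,\rk Z_{i-1}=(\rk Z_i)^2+\ga^2 .
\end{equation}

We use the following known results.
\begin{itemize}
\item[(A)] \cite{KO} On a del Pezzo surface, each exceptional object is a shift of a vector bundle or of a line bundle on a $(-1)$-curve. If $(V,V')$ is an exceptional pair, then $\RHom(V,V')$ lies in a single degree. Every exceptional collection extends to a full one.
\item[(B)] \cite{Bo} If $(S,S')$ is an exceptional pair of bundles with $\RHom(S,S')=\C^n[-1]$, it generates the derived category of the $n$-arrow Kronecker quiver. The modules are the extensions $0\to S'^{\oplus a}\to M\to S^{\oplus b}\to0$, and each indecomposable object is a shift of a module.
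\item[(C)] \cite{DG,BBDG} A simple vector bundle on a cycle of projective lines is the push-forward of a line bundle under a connected \'etale cover.
\end{itemize}
For stability with respect to real classes we refer to \cite{GKP,HL}.

\begin{lemma}\label{lem:bal}
Let $V$ be an exceptional bundle on $\F_e$, and let $\Gamma$ be a smooth curve in class $E$, $F$ or $H$. Then the summands of $V|_\Gamma$ have degrees that differ by at most $1$.
\end{lemma}

\begin{proof}
The class $-K-\Gamma$ is effective and nonzero, and $V$ is simple. Hence $H^2(\End V(-\Gamma))=\Hom(V,V(K+\Gamma))^*=0$. Since also $H^1(\End V)=0$, we get $H^1(\End V|_\Gamma)=0$.
\end{proof}

\subsection{Destabilizing pairs}\label{ss:HN}

Let $A=H+\eps F$, where $0<\eps<1$ is irrational. Then two sheaves have the same $\mu_A$ only if they have the same $\nu$.

\begin{definition}
A {\bf destabilizing pair} is an exceptional pair $(Q,W)$ of $A$-stable bundles such that $\Hom(Q,W)=0$ and
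$$
\ga(Q,W)=(\varphi,-\psi),\qquad 0<\varphi\le\psi\le\tfrac e2\varphi .
$$
\end{definition}

\begin{prop}\label{prop:HN}
Let $V$ be an exceptional bundle of rank $r$, and suppose $\eps<1/r^2$. If $V$ is not $A$-stable, there is a destabilizing pair.
\end{prop}

\begin{proof}
Let $G_1,\dots,G_\ell$ be the Harder--Narasimhan factors of $V$ for Gieseker stability, that is, for the lexicographic order on $(\mu_A,\chi/\rk)$. Here $G_1$ is a subsheaf and $G_\ell$ is a quotient. Put $\de=\nu(G_1)-\nu(G_\ell)$. Lemma~\ref{lem:bal}, applied to general curves, gives $F\cdot\de\le1$ and $H\cdot\de\le1$. Thus $A\cdot\de\le1+\eps<-K\cdot A$, and Serre duality gives $\Ext^2(G_i,G_j)=0$ for all $i,j$. Also $\Hom(G_i,G_j)=0$ for $i<j$.

Consider the spectral sequence of the filtration, which converges to $\Ext^*(V,V)$. Its differentials lower $j-i$. So for $i\le j$ the term $\Ext^1(G_i,G_j)$ survives, and therefore it vanishes.

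In particular $\chi(G_i,G_i)>0$. The stable factors of $G_i$ share $\nu$ and $\Delta$ with $G_i$, so any two of them have $\chi>0$ and $\Ext^2=0$. Hence they are all isomorphic to one exceptional sheaf $S_i$, and $G_i$ is a direct sum of copies of $S_i$. No sheaf of smaller rank has the same $\nu$ as $S_i$, so $S_i$ is $A$-stable. It is locally free, because otherwise the stable bundle $S_i^{**}$ would have $\chi(S_i^{**},S_i^{**})>1$.

Since $V$ is simple and not stable, $\ell\ge2$. Put $W=S_1$ and $Q=S_\ell$. Then $\RHom(W,Q)=0$. A nonzero map $Q\to W$ would give a nonzero, noninvertible endomorphism of $V$, so $\Hom(Q,W)=0$. Thus $\chi(Q,W)\le0$, which by \eqref{eq:pair} means $\varphi\le\psi$.

We have $\de\ne0$, since otherwise \eqref{eq:RR} gives $\chi(W,Q)>0$. Therefore $A\cdot\de>0$, that is, $\psi<(\frac e2+\eps)\varphi$. It follows that $\varphi>0$. Finally, $F\cdot\de\le1$ gives $\varphi\le r^2$. Hence the integer $H\cdot\ga(Q,W)=\frac e2\varphi-\psi$ exceeds $-\eps\varphi>-1$, and so is nonnegative.
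\end{proof}

\subsection{Lattice points}

Choose a smooth curve $C$ in class $H+2F$ that meets $E$ transversally. Then $D:=C\cup E$ is an anticanonical cycle of two lines.

\begin{lemma}\label{lem:lattice}
Let $(Q,W)$ be an exceptional pair of bundles. Suppose there are integers $k\ge0$ and $j$ with
\begin{equation}\label{eq:lattice}
(C+kD)\cdot\nu(Q)<j<(C+kD)\cdot\nu(W).
\end{equation}
Then $\Hom(Q,W)\ne0$.
\end{lemma}

\begin{proof}
By Serre duality $\RHom(Q,W\otimes K)=0$, so $\Hom(Q,W)=\Hom(Q|_D,W|_D)$. Similarly $\Ext^i(Q,Q\otimes K)=0$ for $i\le1$, so $Q|_D$ is simple, and so is $W|_D$. By (C), these restrictions are push-forwards of line bundles $\Ll,\Ll'$ on \'etale covers $D_1,D_2$ of $D$. Hence
$$
\Hom(Q,W)=H^0\bigl(D_1\times_DD_2,\ \Ll^{-1}\boxtimes\Ll'\bigr).
$$
The fiber product is a disjoint union of cycles of lines.

Let $\Gamma$ be the chain of $2k+1$ lines that runs around $D$ through $C,E,C,\dots,C$. The average degree of $\Ll$ on the lifts of $\Gamma$ to $D_1$ is $(C+kD)\cdot\nu(Q)$. So some lift has degree at most $j-1$. Likewise $\Ll'$ has degree at least $j+1$ on some lift to $D_2$. Together these lifts give an immersed chain in the fiber product on which $\Ll^{-1}\boxtimes\Ll'$ has total degree at least $2$.

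Take a shortest immersed chain with this property. It is either a single line, or it has degrees $(1,0,\dots,0,1)$. If its components are distinct, there is a nonzero section on the chain that vanishes at both ends, and this section extends by zero. Otherwise the two end components coincide. The line bundle then has degree $1$ on the cycle, and has a section by Riemann--Roch.
\end{proof}

When $\chi(Q,W)<0$, the real solutions $(k,j)$ of \eqref{eq:lattice} with $k\geq0$ fill a triangle.

\section{There are no destabilizing pairs when $e\ge4$}\label{sec:big}

In this section $e\ge4$, and we assume that $(Q,W)$ is a destabilizing pair. We will solve \eqref{eq:lattice}, contradicting Lemma~\ref{lem:lattice}. Write
\begin{gather*}
q=\rk Q,\qquad w=\rk W,\qquad t=q/w,\qquad \la=\psi/\varphi,\qquad \de=\nu(W)-\nu(Q),\\
n=2(\psi-\varphi),\qquad n'=2(\psi+\varphi),\qquad U=\tfrac e2\varphi-\psi,\qquad N=\tfrac e2\varphi+\psi .
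\end{gather*}
Then $n,U\ge0$ and $\chi(Q,W)=-n$. By \eqref{eq:pair},
\begin{equation}\label{eq:f}
f:=2\varphi\psi=w^2+q^2+nwq,\qquad n'^2=n^2+8f .
\end{equation}

\subsection{The region blocked by line bundles}

\begin{lemma}\label{lem:block}
Let $V$ be an $A$-stable exceptional bundle of rank $r\ge2$. Then $r>e$, and there is an integral class $L$ such that
$$
\nu(V)=L+(0,\tfrac12)+(\al,-\tfrac\al2+u),\qquad |\al|<\frac1e,\qquad |u|<\frac1{2e(e-1)} .
$$
\end{lemma}

\begin{proof}
The statement is unchanged if we dualize $V$. Since $A\cdot F=1$ and $\nu(V)$ is not integral, we may assume that some line bundle $L$ has $\nu(V)-L=(\al,z)$ with $0\le\al\le\frac12$ and $0<A\cdot(\al,z)<1$.

By stability and Serre duality, each of $\chi(V,L)$, $\chi(L(F),V)$ and $\chi(L(E+F),V)$ is at most $0$. As $\Delta(V)<\frac12$, equation \eqref{eq:RR} gives
$$
(1-\al)(1-z)<\tfrac12,\qquad (1+\al)z<\tfrac12,\qquad \al(z+\tfrac e2)<\tfrac12 .
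$$
The first inequality implies $z>0$, so the third gives $\al<1/e$. With $u=z-\frac12+\frac\al2$, the first two read
$$
-\frac{\al^2}{2(1-\al)}<u<\frac{\al^2}{2(1+\al)} .
$$
This bounds $u$ and shows that $\al\ne0$. Hence $1/r\le\al<1/e$.
\end{proof}

\begin{lemma}\label{lem:small}
We have $w,q\ge5$ and $\la<7/6$.
\end{lemma}

\begin{proof}
Put $\bar\varphi=\varphi/(wq)$, so that $\de=(\bar\varphi,-\la\bar\varphi)$. Since \eqref{eq:lattice} has no solution with $k=0$,
$$
1\ge C\cdot\de=\frac{2\varphi+U}{wq}\ge2\bar\varphi .
$$
The identity $2\varphi^2+n\varphi=w^2+q^2+nwq$ forces $2\varphi>\max(w,q)$. Therefore $w,q\ge2$, and Lemma~\ref{lem:block} gives $w,q\ge5$. It also gives
$$
\de=L_1+(\al_1,-\tfrac{\al_1}2+u_1),\qquad |\al_1|<\frac2e,\qquad |u_1|<\frac1{e(e-1)},
$$
with $L_1$ integral.

The integer $F\cdot L_1=\bar\varphi-\al_1$ lies in $(-1,1)$, so it is $0$. Thus $\bar\varphi<2/e$ and $L_1=z_1F$, where $-z_1=(\la-\frac12)\bar\varphi+u_1$. Since $\la\le e/2$, we have $0<(\la-\frac12)\bar\varphi<1-\frac1e$. So $z_1=0$, and
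$$
(\la-\tfrac12)\bar\varphi=-u_1<\tfrac1{12}.
$$
On the other hand, $f>nwq$ means that $\bar\varphi>(\la-1)/\la$. The function $(\la-\frac12)(\la-1)/\la$ increases for $\la\ge1$, and equals $2/21>1/12$ at $\la=7/6$. Hence $\la<7/6$.
\end{proof}

In particular $U>0$.

\subsection{The complementary staircase}

Exceptional bundles deform, so $(Q,W)$ deforms to an exceptional pair on $Y$. We use the same letters for it. Stability is an open condition, both in the polarization and in families. So on $Y$ the bundles $Q,W$ are stable for $H+\eps'F$, for some rational $\eps'>0$. By (A) and mutation, there is a full exceptional collection $(Q,W,B_0,B_1)$ on $Y$. Let $(B_i)$ be the staircase with seeds $B_0,B_1$, and put $b_i=\rk B_i$.

\begin{lemma}\label{lem:comp}
We may choose $B_0,B_1$ to be vector bundles. Then $\ga(B_0,B_1)=(\varphi,\psi)$ and $\chi(B_0,B_1)=n'$. With $\theta:=b_1/b_0$, we have
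\begin{equation}\label{eq:f'}
f=b_0b_1\,(n'-\theta-1/\theta).
\end{equation}
Moreover, we can arrange that
\begin{equation}\label{eq:choice}
\theta\le\frac{n'q^2}{w^2+q^2},\qquad \frac1\theta\le\frac{n'w^2}{w^2+q^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s=\chi(B_0,B_1)$. The class of a point pairs with each object, on either side, to give its rank. Hence it equals
$$
q[Q]+(w+nq)[W]+(b_0-sb_1)[B_0]+b_1[B_1].
$$
It has rank zero, so $f=sb_0b_1-b_0^2-b_1^2$. Thus $b_0b_1\ne0$, and by (A) we may shift $B_0,B_1$ to be bundles. Then $s>0$, and $\ga(B_0,B_1)^2=f$ by \eqref{eq:pair}.

Apply \eqref{eq:RR} to the four equations $\chi(B_i,Q)=\chi(B_i,W)=0$, $i=0,1$. Dividing by the ranks and taking the alternating sum shows that $\ga(B_0,B_1)$ is orthogonal to $(\varphi,-\psi)$. So it is $\pm(\varphi,\psi)$. The sign is $+$ because $s>0$, and then $s=n'$.

By \eqref{eq:ranks}, all $b_i$ are positive and the ratios $\theta_i=b_{i+1}/b_i$ increase. They satisfy $\theta_{i+1}=n'-1/\theta_i$, so as $i\to\pm\infty$ they tend to the two roots of $\theta(n'-\theta)=1$. By \eqref{eq:f} we have $n'wq>w^2+q^2$. Therefore $\theta_*:=n'q^2/(w^2+q^2)$ lies strictly between these roots. Take the last $i$ with $\theta_i\le\theta_*$. Then $1/\theta_i=n'-\theta_{i+1}<n'-\theta_*$, and we replace the seeds by $B_i,B_{i+1}$.
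\end{proof}

The dual $(W^*,Q^*)$ is also a destabilizing pair, with the same $\varphi,\psi$. It is completed by $B_1^*(-K),B_0^*(-K)$. This duality replaces $(t,\theta)$ by $(1/t,1/\theta)$ and preserves \eqref{eq:choice}. So from now on we assume
$$
\theta\le t.
$$
Put $B:=B_1\otimes K$. Then $(B,Q,W,B_0)$ is a full exceptional collection. Let
$$
x:=\chi(B,Q),\qquad y:=\chi(W,B_0).
$$

\begin{lemma}\label{lem:slopes}
We have
\begin{equation}\label{eq:slopes}
\nu(B_0)-\nu(W)=\Bigl(\frac{\theta-t}{2\psi},\frac{\theta+t}{2\varphi}\Bigr),\qquad
\nu(Q)-\nu(B)=\Bigl(\frac{\theta^{-1}-t^{-1}}{2\psi},\frac{\theta^{-1}+t^{-1}}{2\varphi}\Bigr).
\end{equation}
Further, $yb_0>w$, $\ yw\ge b_0$, and $q(xb_1-q)\ge b_1^2$.
\end{lemma}

\begin{proof}
Write $\nu(B_0)-\nu(W)=(1-a,1-b)$. By \eqref{eq:RR}, the equations $\chi(B_0,W)=\chi(B_0,Q)=\chi(B_1,W)=0$ are
\begin{gather*}
ab=\Delta(W)+\Delta(B_0),\qquad
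\Bigl(a-\frac\varphi{wq}\Bigr)\Bigl(b+\frac\psi{wq}\Bigr)=\Delta(Q)+\Delta(B_0),\\
\Bigl(a-\frac\varphi{b_0b_1}\Bigr)\Bigl(b-\frac\psi{b_0b_1}\Bigr)=\Delta(W)+\Delta(B_1).
\end{gather*}
Subtract the first from the other two and use \eqref{eq:f}, \eqref{eq:f'}. This gives
$$
a\psi-b\varphi=t+\tfrac n2,\qquad a\psi+b\varphi=\tfrac{n'}2-\theta ,
$$
which proves the first formula in \eqref{eq:slopes}. The second follows by duality.

Now \eqref{eq:pair} gives $y=(n'wb_1+nqb_0)/f$. Hence
$$
f\,(yb_0-w)=w(b_0^2+b_1^2)+nqb_0^2>0,\qquad f\,(yw-b_0)=n'w^2b_1-(w^2+q^2)b_0 .
$$
The last expression is nonnegative by \eqref{eq:choice}. Finally, both coordinates of $\nu(Q)-\nu(B)$ are nonnegative, since $\theta\le t$. So $\ga(B,Q)^2\ge0$, which by \eqref{eq:pair} is the last claim.
\end{proof}

The next lemma uses the full strength of the stability of $W$.

\begin{lemma}\label{lem:stab}
We have $N\theta>Ut$.
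\end{lemma}

\begin{proof}
This is clear if $\theta=t$, so let $\theta<t$. Then $v:=\nu(B_0)-\nu(W)=(\al,z)$ satisfies $0<-\al<z$, and $H\cdot v=(N\theta-Ut)/f$. Since $F\cdot v<0$, it suffices to show that $(H+\eps'F)\cdot v>0$.

Consider the staircase $(Z_i)$ on $Y$ with seeds $Z_0=W$ and $Z_1=B_0$. Its recursion parameter is $y>0$, and its class $\ga=wb_0v$ has negative square. By \eqref{eq:ranks} the ranks of the $Z_i$ cannot all be positive, since there would then be a smallest one. No rank is zero. Indeed, by (A) the class $\ga$ would then be a multiple of the class $(1,-\frac12)$ of the $(-1)$-curve in $\F_1$, whereas $|\al|<z$.

So two consecutive ranks have opposite signs. After shifting, we obtain an exceptional pair of bundles $(S,S')$ that generates $\langle W,B_0\rangle$ and has
$$
\chi(S,S')=-y,\qquad \ga(S,S')=-wb_0v .
$$
By (A) and (B), there is an exact sequence $0\to S'^{\oplus a}\to W\to S^{\oplus b}\to0$.

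We claim that $a,b>0$. Suppose $W=S$. In the lattice spanned by $[W]$ and $[B_0]$, both $[S']$ and $[Z_1]$ generate the kernel of $\chi(\,\cdot\,,W)$. Both have positive rank, so they are equal. This contradicts $\chi(W,Z_1)=y$. The case $W=S'$ is excluded in the same way using $Z_{-1}$, whose rank $yw-b_0$ is nonzero and hence positive by Lemma~\ref{lem:slopes}.

The stability of $W$ now gives $(H+\eps'F)\cdot\ga(S,S')<0$, as required.
\end{proof}

\begin{lemma}\label{lem:gap}
We have $U>b_0b_1$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:small} and \eqref{eq:f} give
$$
1+\frac NU=\frac e{e/2-\la}<\frac{24}5,\qquad
\max(t,1/t)\le\frac{\max(w,q)}5<\frac{n'}{10\sqrt2}.
$$
By Lemma~\ref{lem:stab}, it follows that $\theta+1/\theta\le t+N/(Ut)<0.34\,n'$. So \eqref{eq:f'} implies
$$
\frac U{b_0b_1}>0.66\,\frac{Un'}f=0.66\,\Bigl(\frac e2-\la\Bigr)\frac{1+\la}\la>0.66\cdot\frac56\cdot\frac{13}7>1 . \qedhere
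$$
\end{proof}

\subsection{Transport of a lattice point}

\begin{prop}\label{prop:none}
If $e\ge4$, there is no destabilizing pair.
\end{prop}

\begin{proof}
We keep the above notation, and work with classes in the Grothendieck group. Put $\be(V):=E\cdot\nu(V)$. By \eqref{eq:slopes}, Lemma~\ref{lem:stab} and $\theta\le t$,
$$
\be(Q)-\be(B)=\frac{N\theta-Ut}{f\theta t}>0,\qquad \be(B_0)-\be(W)=\frac{Nt-U\theta}f>0 .
$$
Also $\be(B_0\otimes K)-\be(B)=U/(b_0b_1)$, which exceeds $1$ by Lemma~\ref{lem:gap}. Choose an integer $m$ with $\be(B)<m<\be(B_0\otimes K)$, and define the linear function
$$
h(V):=m\rk V-E\cdot c_1(V).
$$
Let $Q':=xB-Q$ and $W':=yB_0-W$. These are the mutations of $Q$ and $W$ across their outer neighbors. Lemma~\ref{lem:slopes} gives
\begin{align}
q\,h(Q')&=q(xb_1-q)\bigl(m-\be(B)\bigr)+q^2\bigl(\be(Q)-\be(B)\bigr)>b_1h(B)>0,\label{eq:hQ}\\
h(W'\otimes K)&=(yb_0-w)\bigl(m-\be(B_0\otimes K)\bigr)-w\bigl(\be(B_0)-\be(W)\bigr)<0 .\label{eq:hW}
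\end{align}
We also have the identity
\begin{equation}\label{eq:serre}
-W'\otimes K=W-\chi(B,W)\,B+\chi(Q,W)\,Q' .
\end{equation}
To check it, apply $\chi(V,\,\cdot\,)$ for $V$ in the basis $B,Q,W,B_0$. On the left, use $\chi(V,W'\otimes K)=\chi(W',V)$. Both sides give $0,0,1,0$.

For a class $V$, put $p(V):=(\rk V,\ -K\cdot c_1(V))\in\mathbb Z^2$ and
$$
g_V(k,j):=(C+kD)\cdot c_1(V)-j\rk V .
$$
Then $g_V(-1,-m)=h(V)$. By \eqref{eq:RR}, adding $p(Z)$ to $(k,j)$ increases $g_V$ by $\chi(Z,V)-\chi(V,Z)$. Now define
$$
(k,j):=(-1,-m)-h(B)\,p(B)+h(Q')\,p(Q).
$$
Then $k=-1+q\,h(Q')-b_1h(B)$, which is nonnegative by \eqref{eq:hQ}. Moreover, by \eqref{eq:hQ}--\eqref{eq:serre},
\begin{align*}
g_Q(k,j)&=h(Q)-x\,h(B)=-h(Q')<0,\\
g_W(k,j)&=h(W)-\chi(B,W)h(B)+\chi(Q,W)h(Q')=-h(W'\otimes K)>0 .
\end{align*}
Thus $(k,j)$ solves \eqref{eq:lattice}. This is a numerical condition, so Lemma~\ref{lem:lattice} applies to the original bundles on $\F_e$. It gives $\Hom(Q,W)\ne0$, a contradiction.
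\end{proof}

\section{Two staircases on $\F_3$}\label{sec:three}

\subsection{The steps}

Let $e=3$, so that $-K=2E+5F$. The collection $(\Oo,\Oo(F),\Oo(E),\Oo(E+F))$ is full and exceptional. Moving $\Oo$ to the end gives a semiorthogonal decomposition
$$
D^b(\F_3)=\langle\Pp,\Rr\rangle,\qquad \Pp:=\langle\Oo(F),\Oo(E)\rangle,\qquad \Rr:=\langle\Oo(E+F),\Oo(-K)\rangle .
$$
Pushing forward to $\PP^1$, one finds
$$
\RHom(\Oo(F),\Oo(E))=\C^3[-1],\qquad \RHom(\Oo(E+F),\Oo(-K))=\C^7 .
$$
So $\Pp$ and $\Rr$ are the derived categories of the Kronecker quivers with $3$ and $7$ arrows.

Let $P_1,P_2,\dots$ be the indecomposable preprojective modules in $\Pp$. By (B) they are vector bundles. We have $P_1=\Oo(E)$ and exact sequences
$$
0\to\Oo(E)^{\oplus3}\to P_2\to\Oo(F)\to0,\qquad 0\to P_{i-1}\to P_i^{\oplus3}\to P_{i+1}\to0\quad(i\ge2).
$$
In $\Rr$, put $R_{-1}=\Oo(-K)$ and $R_0=\Oo(E+F)$. Define further objects by the mutation triangles
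$$
R_{l+1}\to R_l^{\oplus7}\to R_{l-1}\qquad(l\ge0).
$$
These sequences and triangles are the Auslander--Reiten triangles of the two quivers \cite{ARS}. Hence the Serre functors of $\Pp$ and $\Rr$ satisfy
\begin{equation}\label{eq:AR}
S_\Pp(P_{i+2})=P_i[1],\qquad S_\Rr(R_l)=R_{l+2}[1].
\end{equation}
The first steps are as follows.
$$
\begin{array}{c|cccc|ccc}
&P_1&P_2&P_3&P_4&R_0&R_1&R_2\\ \hline
\rk&1&4&11&29&1&6&41\\
c_1&E&3E+F&8E+3F&21E+8F&E+F&5E+2F&34E+13F
\end{array}
$$

\begin{lemma}
Each $R_l$ is a vector bundle.
\end{lemma}

\begin{proof}
Identify $\Rr$ with the derived category of modules so that $R_0$ and $R_{-1}$ are the projectives. Then $R_l[1]$ is an indecomposable preinjective module for each $l\ge1$. For a point $x$, the functor $\RHom(\,\cdot\,,\Oo_x)$ on $\Rr$ is represented by a module $M_x$ of dimension vector $(1,1)$. Its structure maps are the values at $x$ of the sections of $\Oo(E+4F)$, and they do not all vanish. So $M_x$ is regular, and it receives no nonzero map from a preinjective module. Hence $\RHom(R_l,\Oo_x)$ lies in degree $0$ for every $x$.
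\end{proof}

\subsection{The vanishing}

The next lemma is the categorical form of the mutation used in Proposition~\ref{prop:none}.

\begin{lemma}\label{lem:shift}
For $i\ge1$ and $l\ge0$,
$$
\Hom(P_{i+2},R_{l+2})\cong H^0\bigl(D,\ P_i^*\otimes R_l\otimes K|_D\bigr).
$$
\end{lemma}

\begin{proof}
The functor $S_\Rr$ is the Serre functor of $\F_3$ followed by the right adjoint of the inclusion of $\Rr$. So by \eqref{eq:AR} there is a triangle
$$
R_{l+2}[1]\to R_l\otimes K[2]\to Z,\qquad Z\in\Pp .
$$
For $P\in\Pp$ we have $\RHom(R_{l+2},P)=0$, and $\RHom(P,R_l\otimes K)=0$ by Serre duality. Using these two facts and \eqref{eq:AR}, we obtain
\begin{align*}
\Hom(P_{i+2},R_{l+2})&\cong\Hom(P_{i+2},Z[-2])\cong\Hom(Z[-2],P_i[1])^*\\
&\cong\Ext^1(R_l\otimes K,P_i)^*\cong H^1(P_i^*\otimes R_l\otimes K^{\otimes2}).
\end{align*}
The bundle $P_i^*\otimes R_l\otimes K$ has no cohomology. So the restriction sequence for $D$ identifies the last group with the one in the statement.
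\end{proof}

\begin{prop}\label{prop:three}
Let $i\ge4$ and $l\ge2$. Then $(P_i,R_l)$ is an exceptional pair with $\RHom(P_i,R_l)=\C^n[-1]$ for some $n\ge27$. The class $\nu(R_l)-\nu(P_i)$ is a positive combination of $E$ and $F$.
\end{prop}

\begin{proof}
The exceptional bundle $P_2$ has rank $4$ and degree $-8$ on $E$. So Lemma~\ref{lem:bal} gives $P_2|_E=\Oo(-2)^{\oplus4}$. The bundle $P_{i-2}$ is a quotient of a sum of copies of $P_2$, so its summands on $E$ have degree at least $-2$. It is also an extension of copies of $\Oo(F)$ by copies of $\Oo(E)$, so its summands on $C$ have degree at least $1$.

The bundle $R_{l-2}$ is a subbundle of a sum of copies of $R_0$. So its summands have degree at most $-2$ on $E$ and at most $3$ on $C$. Also $K\cdot E=1$ and $K\cdot C=-9$. Thus the summands of $P_{i-2}^*\otimes R_{l-2}\otimes K$ have degree at most $1$ on $E$ and at most $-7$ on $C$.

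A section of this bundle over $D$ therefore vanishes on $C$. It then vanishes at two points of $E$, and hence on $E$. By Lemma~\ref{lem:shift}, $\Hom(P_i,R_l)=0$. Since $-K$ is effective and $\Hom(R_l,P_i)=0$, Serre duality gives $\Ext^2(P_i,R_l)=0$ as well.

Now write
$$
\nu(P_i)=\xi E+(1-\xi)F,\qquad \nu(R_l)=E+F-\eta\,(E+4F).
$$
By the recursions, $\xi$ decreases with $i$ to $(5+\sqrt5)/10$, while $\eta$ increases with $l$ to $(3\sqrt5-5)/10$. Thus $0.72<\xi\le21/29$ and $7/41\le\eta<0.171$. So both coefficients of
$$
\nu(R_l)-\nu(P_i)=(1-\xi-\eta)E+(\xi-4\eta)F
$$
are positive. The degree of $-K$ on this class is $3\xi-7\eta-1\le-27/(29\cdot41)$. By \eqref{eq:pair}, $n=-\chi(P_i,R_l)\ge27$, with equality for $(i,l)=(4,2)$.
\end{proof}

\begin{rmk}
The pair $(P_4,R_2)$ has $\ga=125E+49F$, so $U=49$. Its complementary staircase has seeds of ranks $6$ and $11$. Thus the inequality $U>b_0b_1$ of Lemma~\ref{lem:gap} fails for this pair.

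The same construction on $\F_4$ uses recursion parameters $4$ and $8$. Its pair $(P_3,R_2)$ has ranks $19$ and $55$, with $U=65$ and $b_0b_1=35$. Here $(k,j)=(12,-12)$ solves \eqref{eq:lattice}, because $-\frac{230}{19}<-12<-\frac{659}{55}$. \er
\end{rmk}

\section{Proof of the main results}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof}

For irrational $\eps$, part (i) follows from Propositions~\ref{prop:HN} and~\ref{prop:none}. The classes for which a given bundle is stable form a convex set, so (i) holds for rational $\eps$ too.

For (ii), take $i\ge4$ and $l\ge2$, and let $n$ be as in Proposition~\ref{prop:three}. Let $V$ be the universal extension
$$
0\to R_l\to V\to P_i^{\oplus n}\to0 .
$$
Under (B), $V$ is an indecomposable injective Kronecker module. It is therefore an exceptional bundle. The class $\nu(R_l)-\nu(V)$ is a positive multiple of $\nu(R_l)-\nu(P_i)$, and so it is a positive combination of $E$ and $F$. Hence $\mu_A(R_l)>\mu_A(V)$ for every nonzero nef class $A$.

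The rank of $V$ tends to infinity with $i$ or $l$. For $(i,l)=(4,2)$ it is $41+27\cdot29=824$, and $c_1(V)=601E+229F$. \qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
An exceptional bundle on $\F_e$ deforms to $Y$. By Theorem~\ref{thm:main}~(i) and openness of stability, the deformation is stable for the stated classes.

Conversely, start with such a bundle on $Y$. Choose a small rational $\eps>0$ such that $H+\eps F$ lies on no wall for its Chern character. The relative moduli space of semistable sheaves is proper \cite{HL}, so $\F_e$ has a semistable sheaf $V$ with this character. No sheaf of smaller rank has the same $\nu$, so $V$ is slope-stable. Then $\Ext^2(V,V)=0$ and $\chi(V,V)=1$, so $V$ is exceptional. It is locally free, as in Proposition~\ref{prop:HN}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orb}]
Let $V$ be one of the bundles constructed in \S\ref{ss:proof}, and let $\pi:\F_3\to\overline X$ contract $E$. Then $\overline X$ is the coarse space of $\mathcal X=\PP(1,1,3)$, and $\F_3\smallsetminus E$ is the complement of the orbifold point of $\mathcal X$. Let $\widetilde V$ be the reflexive extension of $V|_{\F_3\smallsetminus E}$ to $\mathcal X$. It is locally free, since $\mathcal X$ is a smooth stack of dimension two.

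By Lemma~\ref{lem:bal}, the summands of $\End V|_E$ have degrees $-1$, $0$ or $1$. Hence
$$
H^0\bigl(\End V(kE)|_E\bigr)=0\ \ (k\ge1),\qquad H^1\bigl(\End V(-kE)|_E\bigr)=0\ \ (k\ge0).
$$
So $\pi_*\End V$ is reflexive and $R^1\pi_*\End V=0$. The push-forward of $\End\widetilde V$ to $\overline X$ is reflexive too, and therefore equals $\pi_*\End V$. It follows that $\RHom(\widetilde V,\widetilde V)=\RHom(V,V)=\C$.

Slopes on $\mathcal X$ are proportional to $\mu_H$, and $\mu_H(R_l)>\mu_H(V)$. Thus the reflexive extension of $R_l$ destabilizes $\widetilde V$.
\end{proof}

\begin{thebibliography}{BBDG}

\bibitem[ARS]{ARS} M. Auslander, I. Reiten and S. Smal\o, {\it Representation theory of Artin algebras}, Cambridge Univ. Press, 1995.

\bibitem[BBDG]{BBDG} L. Bodnarchuk, I. Burban, Yu. Drozd and G.-M. Greuel, Vector bundles and torsion free sheaves on degenerations of elliptic curves, in {\it Global aspects of complex geometry}, Springer, 2006.

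\bibitem[Bo]{Bo} A. Bondal, Representations of associative algebras and coherent sheaves, {\it Math. USSR-Izv.} 34 (1990).

\bibitem[CH]{CH} I. Coskun and J. Huizenga, Existence of semistable sheaves on Hirzebruch surfaces, {\it Adv. Math.} 381 (2021).

\bibitem[DLP]{DLP} J.-M. Dr\'ezet and J. Le Potier, Fibr\'es stables et fibr\'es exceptionnels sur $\PP_2$, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} 18 (1985).

\bibitem[DG]{DG} Yu. Drozd and G.-M. Greuel, Tame and wild projective curves and classification of vector bundles, {\it J. Algebra} 246 (2001).

\bibitem[DGK]{DGK} Yu. Drozd, G.-M. Greuel and I. Kashuba, On Cohen--Macaulay modules on surface singularities, {\it Mosc. Math. J.} 3 (2003).

\bibitem[Go]{Go} A. Gorodentsev, Exceptional bundles on surfaces with a moving anticanonical class, {\it Math. USSR-Izv.} 33 (1989).

\bibitem[GKP]{GKP} D. Greb, S. Kebekus and T. Peternell, Movable curves and semistable sheaves, {\it Int. Math. Res. Not.} (2016).

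\bibitem[HL]{HL} D. Huybrechts and M. Lehn, {\it The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[Ku]{Ku} S. Kuleshov, Exceptional and rigid sheaves on surfaces with anticanonical class without base components, {\it J. Math. Sci.} 86 (1997).

\bibitem[KO]{KO} S. Kuleshov and D. Orlov, Exceptional sheaves on del Pezzo surfaces, {\it Russian Acad. Sci. Izv. Math.} 44 (1995).

\bibitem[Ma]{Ma} N. Magill, Quadrilateral mutations and symplectic embeddings, arXiv:2606.12729.

\bibitem[MMW]{MMW} N. Magill, D. McDuff and M. Weiler, Staircase patterns in Hirzebruch surfaces, arXiv:2203.06453.

\bibitem[Mu]{Mu} S. Mukai, On the moduli space of bundles on K3 surfaces I, in {\it Vector bundles on algebraic varieties}, Tata Inst. Fund. Res., 1987.

\end{thebibliography}

\end{document}
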